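# An integral test for explosion of free diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the free stochastic differential equation
$$dX_t=a(X_t)\,dt+b(X_t)\,dS_t\,b(X_t),$$
where $S$ is a free Brownian motion. Kargin found that for $a=0$ and $b(x)=x$ the operator norm of the solution blows up in finite time. We determine which noise coefficients have this effect on positive solutions. If the drift has at most linear growth and $\sigma=b^2$ is regularly varying at infinity and $O(x)$ at zero, then explosion is possible if and only if $\int_1^\infty \sqrt x\,\sigma(x)^{-1}dx<\infty$. The critical power of $\sigma$ is therefore $3/2$. For solutions of both signs we show that, between the powers $1$ and $3/2$, the same equation can have both global and explosive solutions. The main tool is a maximum principle across dyadic scales for a family of non-convex test functions.

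*Keywords:* free Brownian motion, free stochastic differential equation, explosion, integral test, spectral distribution, Lyapunov function.

## 1. Introduction

### 1.1. Free stochastic differential equations

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\tau$ and a filtration $(\mathcal A_t)_{t\ge0}$. A free Brownian motion is a family of self-adjoint elements $S_t\in\mathcal A_t$, with $S_0=0$, such that for $s<t$ the increment $S_t-S_s$ is free from $\mathcal A_s$ and semicircular with mean zero and variance $t-s$. It is the large $N$ limit of Brownian motion on Hermitian $N\times N$ matrices. Its stochastic calculus was developed by Biane and Speicher (1998).

Given real functions $a,b$ and a self-adjoint $X_0\in\mathcal A_0$, we consider
$$X_t=X_0+\int_0^t a(X_s)\,ds+\int_0^t b(X_s)\,dS_s\,b(X_s).\tag{1.1}$$
Put $\sigma:=b^2$. Then (1.1) is the free counterpart of the scalar diffusion $dx_t=a(x_t)dt+\sigma(x_t)dB_t$.

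Let $\mu_t$ be the spectral distribution of $X_t$, so that $\mu_t(\varphi):=\int\varphi\,d\mu_t=\tau(\varphi(X_t))$. For twice continuously differentiable $\varphi$,
$$\frac{d}{dt}\mu_t(\varphi)=\mu_t(a\varphi')+\frac12\iint\varphi'[x,y]\,\sigma(x)\sigma(y)\,\mu_t(dx)\mu_t(dy),\tag{1.2}$$
where $\varphi'[x,y]:=(\varphi'(x)-\varphi'(y))/(x-y)$ and $\varphi'[x,x]:=\varphi''(x)$.

### 1.2. Free diffusions with superlinear noise

For $b\equiv1$, equation (1.1) defines the free diffusions of Biane and Speicher (2001). The free Wishart and Jacobi processes solve related equations; see Capitaine and Donati-Martin (2005) and Demni (2008). Małecki and Pérez (2022) obtained equations of type (1.2) as limits of matrix diffusions under a growth restriction on the coefficients.

For $\sigma(x)=x$ and linear $a$, the solution is a free geometric Brownian motion, which exists for all time; see Kargin (2011). More generally, linear growth of $a$ and $\sigma$ excludes explosion, by the free Burkholder–Gundy inequality and Gronwall's lemma.

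For $\sigma(x)=x^2$ and $a=0$, Kargin (2011) solved (1.2) explicitly and found that $\|X_t\|$ becomes infinite in finite time. The same paper proves local existence for locally operator Lipschitz coefficients. The example has no classical analogue, since a one-dimensional diffusion without drift never explodes; see Karatzas and Shreve (1991, Section 5.5).

For scalar diffusions, explosion is decided by Feller's test. To our knowledge no such test has been available for free diffusions, and the question has been open even for $\sigma(x)=x^\gamma$ with $1<\gamma<2$. The purpose of this paper is to give a necessary and sufficient condition for positive solutions.

When $a=0$, the measure $x\mu_t(dx)$ has constant total mass, and (1.2) moves this mass towards large $x$. This resembles Smoluchowski's coagulation equation. Our proof of explosion adapts the $L^2$-in-time estimate of Escobedo, Mischler and Perthame (2002) for gelation, in a scale-by-scale form close to Andreis, Iyer and Magnanini (2023) and Fournier (2025). Fournier also showed that, at critical homogeneity, the logarithmic correction needed for gelation can depend on the shape of the kernel.

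The converse is the main difficulty. Heuristically, the mass $H$ beyond the point $x=e^s$ satisfies $\partial_tH\approx w\,(\partial_sH)^2$ with $w=\sigma^2/x^3$. A similar Burgers-type approximation for coagulation is discussed by Herrmann, Niethammer and Velázquez (2017). One would like to compare $H$ with a supersolution, but the true flux also grows with the mass lying further out, which spoils the comparison principle. To restore it, we subtract from the mass beyond each scale a small weighted sum of the masses beyond all larger scales.

The rest of the paper is organized as follows. Section 2 states the results and applies them to power coefficients. Section 3 constructs the maximal solution. Section 4 gives criteria for explosion and non-explosion. The main results are proved in Section 5.

## 2. Explosion and non-explosion

Let $D$ be $(0,\infty)$ or $\mathbb R$, and let $a,b\in C^2(D)$. A solution is a norm-continuous, adapted, self-adjoint process that has spectrum in $D$ and satisfies (1.1). By Proposition 3.1 there is a unique maximal solution, defined on an interval $[0,\zeta)$. The lifetime $\zeta$ is a number, not a random variable.

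The solution is *global* if $\zeta=\infty$. It *explodes* if $\zeta<\infty$ and $\sup_{t<\zeta}\|X_t\|=\infty$. Put
$$\Theta:=\int_1^\infty\frac{\sqrt x}{\sigma(x)}\,dx .$$

### 2.1. Positive solutions

Here $D=(0,\infty)$, so $X_0$ is positive and invertible.

**Condition 2.1.**

(i) The function $\sigma$ is strictly positive on $(0,\infty)$ and regularly varying at infinity, with some index $\gamma\in\mathbb R$.

(ii) There is a constant $C_0$ such that $\sigma(x)\le C_0x$ for $0<x\le1$, and $-C_0x\le a(x)\le C_0(1+x)$ for $x>0$.

**Theorem 2.2.** *Suppose that Condition 2.1 holds.*

*(i) If $\Theta=\infty$, then every solution is global.*

*(ii) If $\Theta<\infty$, then every solution with $\tau(X_0)$ large enough explodes. If in addition $a\ge0$, then every solution explodes.*

The proof is given in Section 5. In particular, without drift, all positive solutions explode if $\Theta<\infty$ and none does if $\Theta=\infty$.

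### 2.2. Solutions of both signs

Here $D=\mathbb R$. We call $X_0$ *symmetric* if $X_0$ and $-X_0$ have the same spectral distribution.

**Theorem 2.3.** *Suppose that $a=0$ and that $b\in C^2(\mathbb R)$ is even or odd. Suppose also that $\sigma$ is strictly positive on $\mathbb R\setminus\{0\}$ and regularly varying at infinity.*

*(i) If $\Theta<\infty$, then every solution with $X_0\ne0$ explodes.*

*(ii) If $\int_1^\infty\sigma(x)^{-1}\log x\,dx<\infty$, then every solution with symmetric $X_0\neq0$ explodes.*

This theorem is also proved in Section 5. If $b(0)=0$, then Theorem 2.2 applies to positive invertible $X_0$, so the condition in (i) is necessary as well.

### 2.3. Power coefficients

Throughout this subsection $a=0$.

**Example 2.4.** Let $\sigma(x)=x^\gamma$ on $(0,\infty)$, with $\gamma\ge1$. Solutions explode if and only if $\gamma>3/2$. In that case (5.4) below gives $\zeta\le C_\gamma\,\tau(X_0)^{2-2\gamma}$.

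**Example 2.5.** Let $\sigma(x)=x^{3/2}\log^\kappa(e+x)$ on $(0,\infty)$. Solutions explode if and only if $\kappa>1$.

**Example 2.6.** Let $b(x)=x(1+x^2)^{(\gamma-2)/4}$ on $\mathbb R$, so that $\sigma(x)\sim|x|^\gamma$ at infinity.

- If $\gamma\le1$, every solution is global, by linear growth.
- If $1<\gamma\le3/2$, positive invertible initial values give global solutions, while nonzero symmetric initial values give explosive ones.
- If $\gamma>3/2$, every nonzero solution explodes.

**Remark 2.7.** The identity $\frac d{dt}\mu_t(x^2)=\mu_t(\sigma)^2$, combined with Jensen's inequality, suggests the test $\int^\infty x^2\sigma(x)^{-2}dx<\infty$. In Example 2.5 this would put the threshold at $\kappa=1/2$. Theorem 2.2 shows that this test is wrong.

The exponent $3/2$ is also critical for the stochastic heat equation with space-time white noise; see Mueller (2000) and Salins (2025). We do not use those results.

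**Remark 2.8.** We do not treat superlinear drifts, or the hitting of zero when $\sigma(x)/x$ is unbounded near zero. We do not claim that the logarithm in Theorem 2.3(ii) is optimal.

## 3. Existence and uniqueness of the solution

We use two results of Biane and Speicher (1998, Sections 3 and 4). First, for norm-continuous adapted processes $A$ and $B$, the integral $\int_0^tA_s\,dS_s\,B_s$ is norm-continuous and adapted, has trace zero, and satisfies
$$\Big\|\int_0^tA_s\,dS_s\,B_s\Big\|\le2\sqrt2\,\Big(\int_0^t\|A_s\|^2\|B_s\|^2ds\Big)^{1/2}.\tag{3.1}$$
Second, Itô's product formula holds for such integrals, with the rule $dS_t\,A_t\,dS_t=\tau(A_t)\,dt$.

The next result is a form of Kargin's local existence theorem.

**Proposition 3.1.** *Let $a,b\in C^2(D)$, and let $X_0$ have spectrum in $D$. Then (1.1) has a unique maximal solution $(X_t)_{0\le t<\zeta}$. If $\zeta<\infty$, no compact subset of $D$ contains the spectra of all the $X_t$, $t<\zeta$.*

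*Proof.* If $\varphi\in C_c^2(\mathbb R)$, then $\int|\xi\hat\varphi(\xi)|d\xi<\infty$. For self-adjoint $X,Y$ we have $\|e^{i\xi X}-e^{i\xi Y}\|\le|\xi|\,\|X-Y\|$. Hence $\|\varphi(X)-\varphi(Y)\|\le C_\varphi\|X-Y\|$.

Take compact intervals $K_n$ increasing to $D$, each containing the spectrum of $X_0$ in its interior. Choose real $a_n,b_n\in C^2_c(\mathbb R)$ that agree with $a,b$ on $K_n$. By (3.1), Picard iteration gives a unique global solution for the coefficients $a_n,b_n$.

Let $\zeta_n$ be the first time at which the spectrum of this solution meets $\partial K_n$. By uniqueness, the solutions are consistent up to these times. They define the maximal solution, with $\zeta=\lim_n\zeta_n$. $\square$

**Lemma 3.2.** *For $\varphi\in C^2(D)$, the function $t\mapsto\mu_t(\varphi)$ is continuously differentiable on $[0,\zeta)$ and satisfies (1.2).*

*Proof.* For $\varphi(x)=x^p$, Itô's formula and the trace property give
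$$\frac d{dt}\mu_t(x^p)=p\,\mu_t(ax^{p-1})+\sum_{l=0}^{p-2}(p-1-l)\,\mu_t(\sigma x^l)\,\mu_t(\sigma x^{p-2-l}).$$
Symmetrizing in $l\leftrightarrow p-2-l$ replaces the factor $p-1-l$ by $p/2$, which gives (1.2).

On a compact time interval the spectra lie in a compact subinterval of $D$, where $\varphi$ can be approximated in $C^2$ by polynomials. Thus the integrated form of (1.2) holds for $\varphi$. The right side of (1.2) is continuous in $t$, because $\mu_t$ is weakly continuous. $\square$

## 4. Criteria for explosion and non-explosion

The first lemma will be used to bound the lifetime from above.

**Lemma 4.1.** *Let $Y$ be continuous on $[0,T)$, with $Y\ge m>0$. If $\int_0^tY(s)^2ds\le B\,Y(t)$ for all $t<T$, then $T\le2B/m$.*

*Proof.* The function $V(t):=\int_0^tY(s)^2ds$ satisfies $V'\ge V^2/B^2$. Let $t_0:=B/m$, and suppose that $t_0<t<T$. Then $V(t_0)\ge Bm$, and
$$\frac{t-t_0}{B^2}\le\frac1{V(t_0)}-\frac1{V(t)}\le\frac1{Bm}.$$
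Hence $t\le 2B/m$. $\square$

The second lemma turns moment inequalities into a bound on the support. Its proof is the usual majorant argument for Catalan-type recursions.

**Lemma 4.2.** *Let $\nu_t$, $0\le t<T$, be finite measures on $[0,\infty)$ whose moments $n_p(t)$ are continuously differentiable. Suppose that $n_0\le A$, that $\nu_0$ is supported in $[0,\rho]$, and that*
$$n_p'\le Kp\sum_{k=0}^pn_kn_{p-k},\qquad p\ge1.$$
*Then $\nu_t$ is supported in $[0,4\rho e^{7KAt}]$.*

*Proof.* Put $\bar n_p(t):=A(4\rho e^{7KAt})^p/(p+1)^2$. Since $(p+1)^2\le4^p$, we have $n_p(0)\le\bar n_p(0)$. Moreover,
$$\sum_{k=0}^p\frac1{(k+1)^2(p-k+1)^2}=\frac1{(p+2)^2}\sum_{k=0}^p\Big(\frac1{k+1}+\frac1{p-k+1}\Big)^2\le\frac7{(p+1)^2}.$$
Hence $\bar n_p'\ge Kp\sum_{k=0}^p\bar n_k\bar n_{p-k}$.

If $n_k\le\bar n_k$ for all $k<p$, it follows that $(n_p-\bar n_p)'\le2KAp\,(n_p-\bar n_p)$, and so $n_p\le\bar n_p$. By induction this holds for every $p$. Take $p$th roots and let $p\to\infty$. $\square$

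**Proposition 4.3.** *Suppose that Condition 2.1 holds and that $\zeta<\infty$.*

*(i) The solution explodes.*

*(ii) If $\sigma(x)\le C(1+x)^2$ for all $x>0$, then $\sup_{t<\zeta}\mu_t(x^2)=\infty$.*

*Proof.* Since $\tau$ is faithful, the support of $\mu_t$ is the spectrum of $X_t$.

(i) Suppose that $\|X_t\|$ is bounded. Then $\sigma(x)\le Cx$ on all the spectra. For $\varphi(x)=x^{-p}$ we have
$$\varphi'[x,y]=p\sum_{k=0}^px^{-k-1}y^{-(p-k)-1},\qquad a\varphi'\le C_0p\,\varphi .$$
By (1.2), the moments $n_p:=\mu_t(x^{-p})$ satisfy the hypothesis of Lemma 4.2, with $n_0=1$. Thus $\|X_t^{-1}\|$ is bounded on $[0,\zeta)$. This contradicts Proposition 3.1.

(ii) Suppose that $\mu_t(x^2)$ is bounded, and put $n_p:=\mu_t((1+x)^{p+2})$. Then $n_0$ is bounded and at least $1$. By (1.2),
$$n_p'\le C_0(p+2)n_p+C(p+2)\sum_{k=0}^pn_kn_{p-k}.$$
Apply Lemma 4.2 to the image of $(1+x)^2\mu_t(dx)$ under $x\mapsto1+x$. It shows that $\|X_t\|$ is bounded, which contradicts (i). $\square$

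## 5. Proofs of the main results in Section 2

For $j\in\mathbb Z$, let $I_j:=[2^j,2^{j+1})$, and put
$$w_j:=2^{-3j}\inf_{x\in I_j}\sigma(x)^2,\qquad v_j(t):=\int_{|x|\in I_j}|x|\,\mu_t(dx),\qquad M(t):=\mu_t(|x|).$$
By the uniform convergence theorem for regularly varying functions (Bingham, Goldie and Teugels (1987, Theorem 1.5.2)),
$$\sigma(x)\asymp x^{3/2}\sqrt{w_j}\quad(x\in I_j,\ j\ge0),\qquad\lim_{j\to\infty}\frac{w_{j+1}}{w_j}=2^{2\gamma-3},\tag{5.1}$$
where $\gamma$ is the index of $\sigma$. In particular, $\Theta<\infty$ if and only if $\sum_{j\ge0}w_j^{-1/2}<\infty$.

Fix a convex $f\in C^2(\mathbb R)$ such that $f=0$ on $(-\infty,1/2]$, $f''>0$ on $[1,2]$, and $f'=1$ on $[4,\infty)$. Define $f_j(x):=2^jf(2^{-j}|x|)$. This function is convex, and $0\le f_j(x)\le|x|$. Put
$$H_j(t):=\mu_t(f_j),\qquad J_j(t):=\frac12\iint f_j'[x,y]\,\sigma(x)\sigma(y)\,\mu_t(dx)\mu_t(dy).$$
Then $0\le H_j\le M$, and
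$$H_j'=J_j+\mu_t(af_j').\tag{5.2}$$
The integrand of $J_j$ is nonnegative. On $I_j^2$ and on $(-I_j)^2$ we have $f_j'[x,y]\ge c2^{-j}$. Therefore
$$J_j\ge c\,w_jv_j^2,\tag{5.3}$$
where $c>0$ depends only on $f$.

*Proof of Theorem 2.2(ii) and Theorem 2.3(i).* Let $T\le\zeta$. Suppose that, for some constants $m,K>0$,
$$M(t)\ge m,\qquad\int_0^tJ_j\,ds\le KM(t)\qquad(t<T,\ j\in\mathbb Z).$$
Let $j_1$ be the largest integer with $2^{j_1}\le m/2$, and put $\Lambda(m):=\sum_{j\ge j_1}w_j^{-1/2}$. This sum is finite because $\Theta<\infty$.

Since $\mu_t$ is a probability measure, the set $\{|x|<2^{j_1}\}$ contributes at most $m/2$ to $M$. Hence $M\le2\sum_{j\ge j_1}v_j$. By Minkowski's inequality and (5.3),
$$\Big(\int_0^tM^2ds\Big)^{1/2}\le2\sum_{j\ge j_1}\Big(\int_0^tv_j^2\,ds\Big)^{1/2}\le C\Lambda(m)\sqrt{KM(t)}.$$
Lemma 4.1 now gives
$$T\le CK\Lambda(m)^2/m.\tag{5.4}$$

Suppose first that either $D=(0,\infty)$ and $a\ge0$, or $D=\mathbb R$ and $a=0$. Then $M$ is nondecreasing. To see this, apply (1.2) to $x$ in the first case, and to $\sqrt{x^2+\varepsilon}$ with $\varepsilon\downarrow0$ in the second. Also, $\int_0^tJ_j\,ds\le H_j(t)\le M(t)$ by (5.2). We may thus take $T=\zeta$, $m=M(0)$ and $K=1$, so $\zeta<\infty$.

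For a general drift satisfying Condition 2.1, we have $M'\ge-C_0M$ and $-af_j'\le C_0x$. In particular, $M(s)\le e^{C_0}M(t)$ for $s\le t\le1$. We may thus take
$$T=1\wedge\zeta,\qquad m=e^{-C_0}M(0),\qquad K=1+C_0e^{C_0}.$$
The right side of (5.4) is less than $1$ when $M(0)$ is large, and then $\zeta<1$.

In each case the solution explodes, by Proposition 4.3(i) or Proposition 3.1. $\square$

*Proof of Theorem 2.3(ii).* Since $X_0$ is symmetric and free from $S$, the families $(X_0,S)$ and $(-X_0,-S)$ have the same joint distribution. Hence the von Neumann algebra that they generate has a trace-preserving automorphism sending $X_0$ to $-X_0$ and $S_t$ to $-S_t$. This algebra contains the solution, by the construction in Proposition 3.1.

Because $b$ is even or odd, $-X$ solves (1.1) with data $(-X_0,-S)$. By uniqueness, the automorphism sends $X_t$ to $-X_t$. Thus $\mu_t$ is symmetric for every $t<\zeta$.

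For $K>0$, let $\varphi(x)=\log(1+x^2/K^2)$ and $F_K(t):=\mu_t(\varphi)$. We have $\varphi'[x,y]=-2\operatorname{Re}[(x-iK)^{-1}(y-iK)^{-1}]$. By (1.2) and symmetry,
$$F_K'=-\operatorname{Re}\Big[\Big(\int\frac{\sigma(x)}{x-iK}\,\mu_t(dx)\Big)^2\Big]=\Big(\int\frac{K\sigma(x)}{x^2+K^2}\,\mu_t(dx)\Big)^2.$$
With $p_j(t):=\mu_t\{|x|\in I_j\}$, this gives $F_{2^j}'\ge2^jw_jp_j^2/25$.

The function $Y:=F_1$ is nondecreasing and positive. Choose $j_1\le0$ with $\log(1+4^{j_1})\le Y(0)/2$. Then
$$Y\le C\sum_{j\ge j_1}(1+|j|)\,p_j,\qquad F_{2^j}\le4^{-j_1}Y\quad(j\ge j_1).$$
Minkowski's inequality yields
$$\Big(\int_0^tY^2ds\Big)^{1/2}\le C\sqrt{Y(t)}\,\sum_{j\ge j_1}(1+|j|)\,2^{-j/2}w_j^{-1/2}.$$
The series converges by (5.1) and the hypothesis. Lemma 4.1 gives $\zeta<\infty$, and Proposition 3.1 gives explosion. $\square$

We turn to non-explosion. In the next two lemmas, Condition 2.1 holds with the critical index $\gamma=3/2$. By (5.1),
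$$w_l/w_j\le C\,2^{|l-j|/6},\qquad j,l\ge0.\tag{5.5}$$
Set $q:=2^{-1/3}$. For $0<\eta\le(1-q)/2$, define
$$U_j:=H_j-\eta\sum_{r\ge1}q^rH_{j+r},\qquad j\ge0.$$
On every compact subinterval of $[0,\zeta)$, only finitely many of these functions are nonzero. Since $H_j$ is nonincreasing in $j$,
$$H_j/2\le U_j\le H_j.\tag{5.6}$$

The following estimate is the key step. It bounds the growth of $U_j$ using only smaller scales, and its quadratic term decreases when $U_j$ increases.

**Lemma 5.1.** *There are constants $\eta$ and $C_*$, depending only on $a$, $\sigma$ and $f$, such that for all $j\ge2$ and $t<\zeta$,*
$$U_j'\le C_*w_jZ_j^2+C_*U_{j-2},\qquad\text{where}\quad Z_j:=q^jM+\sum_{r=1}^jq^r\,(U_{j-r}-U_j)_+ .$$

*Proof.* In this proof, $C$ and $c$ do not depend on $j$, $t$, $\eta$, or the integer $n$ introduced below. Put
$$L:=q^jM+\sum_{i=0}^{j+1}q^{j-i}v_i,\qquad R:=\sum_{l\ge j-1}q^{l-j}v_l,\qquad E^2:=\sum_{r\ge1}q^r\frac{w_{j+r}}{w_j}v_{j+r}^2 .$$

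*Step 1: the flux.* Let $y\le x$. Then $f_j'[x,y]=0$ unless $y<2^{j+2}$ and $x>2^{j-1}$. In that case $f_j'[x,y]\le C/x$. Indeed, for $x\le2^{j+3}$ this follows from $f_j''\le C2^{-j}$, and for larger $x$ it follows from $x-y\ge x/2$. Hence
$$J_j\le C\int_{y<2^{j+2}}\sigma(y)\,\mu_t(dy)\int_{x>2^{j-1}}\frac{\sigma(x)}x\,\mu_t(dx).$$

By Condition 2.1, (5.1) and (5.5), the first integral is at most
$$C_0M+C\sum_{i=0}^{j+1}2^{i/2}\sqrt{w_i}\,v_i\le C2^{j/2}\sqrt{w_j}\,L.$$
Similarly, the second integral is at most
$$C\sum_{l\ge j-1}2^{-l/2}\sqrt{w_l}\,v_l\le C2^{-j/2}\sqrt{w_j}\,R.$$
Applying (5.3) at the scales $j+r$, we obtain
$$J_j-\eta\sum_{r\ge1}q^rJ_{j+r}\le w_j\,(CLR-c\eta E^2).\tag{5.7}$$

*Step 2: the increments.* Let $d_i:=H_{i-1}-H_i$. We have $f_{i-1}(x)-f_i(x)=2^ik(2^{-i}x)$, where $k(u):=f(2u)/2-f(u)$. The function $k$ is nondecreasing, vanishes on $[0,1/4]$, and is constant on $[4,\infty)$. Also $k(1)>0$, by strict convexity of $f$ on $[1,2]$. Therefore
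$$c\sum_{l\ge i}2^{i-l}v_l\le d_i\le C\sum_{l\ge i-2}2^{i-l}v_l.\tag{5.8}$$
Since $2q>1$, the upper bound gives $\sum_{r\ge1}q^rd_{j+r}\le CR$.

For $1\le i\le j$, the definition of $U$ gives
$$U_{i-1}-U_j=\sum_{l=i}^jd_l-\eta\sum_{l=i}^j\sum_{r\ge1}q^rd_{l+r}\ge\Big(1-\frac\eta{1-q}\Big)\sum_{l=i}^jd_l-\frac\eta{1-q}\sum_{r\ge1}q^rd_{j+r}.$$
Consequently,
$$d_i\le2(U_{i-1}-U_j)_++C\eta R,\qquad1\le i\le j.\tag{5.9}$$

*Step 3: bounds on $L$ and $R$.* By (5.8), $v_i\le Cd_i$ and $v_{j+1}\le Cd_j$. Also $v_0\le M$. Thus (5.9) implies
$$L\le C(Z_j+\eta R).\tag{5.10}$$

Let $n\ge1$. By (5.8) and (5.9) with $i=j-1$, the terms of $R$ with $l\le j+n$ sum to at most
$$C2^nd_{j-1}\le C2^n(Z_j+\eta R).$$
By the Cauchy–Schwarz inequality and (5.5), the remaining terms sum to at most
$$\Big(\sum_{r>n}q^r\frac{w_j}{w_{j+r}}\Big)^{1/2}E\le C2^{-n/12}E.$$
If $\eta$ is so small that $C2^n\eta\le1/2$, it follows that
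$$R\le C2^nZ_j+C2^{-n/12}E.\tag{5.11}$$

*Step 4: choice of constants.* By (5.10) and the inequality $Z_jR\le\eta^{-1}Z_j^2+\eta R^2$, we have $LR\le C(\eta^{-1}Z_j^2+\eta R^2)$. Together with (5.11), this gives
$$CLR-c\eta E^2\le C(\eta^{-1}+4^n\eta)Z_j^2+\eta\,(C2^{-n/6}-c)E^2.$$
First fix $n$ so that the last coefficient is nonpositive. Then fix $\eta$ small enough for (5.11). The left side of (5.7) is now at most $C_*w_jZ_j^2$.

It remains to bound the drift terms from (5.2). For $l\ge j$, Condition 2.1 and the convexity of $f$ give
$$|a(x)f_l'(x)|\le Cx\,1_{\{x\ge2^{l-1}\}}\le Cf_{l-2}(x)\le Cf_{j-2}(x).$$
The drift therefore contributes at most $CH_{j-2}$ to $U_j'$, and $H_{j-2}\le2U_{j-2}$ by (5.6). Enlarging $C_*$ completes the proof. $\square$

**Lemma 5.2.** *If $\Theta=\infty$, then $\sup_{t<T}\mu_t(x^{5/4})<\infty$ for every finite $T\le\zeta$.*

*Proof.* Since $M'\le C_0(1+M)$, the number $\bar M:=\sup_{t<T}M(t)$ is finite. Put $\lambda:=2C_*+1$. We construct a sequence $(h_j)$ that decays geometrically and satisfies $U_j(t)<e^{\lambda t}h_j$.

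*Step 1: the barrier.* Let $\theta>0$ be a small constant, to be fixed below. By (5.1) and (5.5), we can choose $j_0\ge2$ such that $2^{j_0-1}\ge\|X_0\|$ and, for all $j\ge j_0$,
$$w_{j+1}\le2^{1/3}w_j,\qquad q^j\bar M\sqrt{w_j}\le\theta\,2^{-j/6}\sqrt{2\bar M}.\tag{5.12}$$
Define $g_j:=\sqrt{2\bar M}$ for $0\le j\le j_0$, and
$$g_{j+1}:=\max\big\{g_j-\theta w_j^{-1/2},\ 2^{-1/6}g_j\big\},\qquad j\ge j_0.$$
Put $h_j:=g_j^2$. This sequence is positive and nonincreasing.

The second entry attains the maximum exactly when $(1-2^{-1/6})g_j\sqrt{w_j}\le\theta$. This happens for some $j\ge j_0$, since $g_j>0$ and $\sum_jw_j^{-1/2}=\infty$. By the first inequality in (5.12), it then happens for every larger $j$. Hence
$$\sup_j2^{j/3}h_j<\infty.\tag{5.13}$$

For $1\le r\le j$, the recursion and (5.5) give
$$g_{j-r}\le2^{r/6}g_j,\qquad g_{j-r}-g_j\le C\theta\,r\,2^{r/12}w_j^{-1/2}.$$
It follows that $h_{j-2}\le2h_j$, and that $h_{j-r}-h_j\le C\theta\,r\,2^{r/4}g_jw_j^{-1/2}$.

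Now $\sum_r r\,q^r2^{r/4}<\infty$ and $g_j\ge2^{-j/6}\sqrt{2\bar M}$. Using the second inequality in (5.12), we obtain
$$q^j\bar M+\sum_{r=1}^jq^r(h_{j-r}-h_j)\le C_1\theta\sqrt{h_j/w_j},\qquad j\ge j_0,\tag{5.14}$$
where $C_1$ does not depend on $\theta$ or $j_0$. We fix $\theta$ so that $C_*C_1^2\theta^2e^{\lambda T}<1$.

*Step 2: comparison.* We claim that $U_j(t)<e^{\lambda t}h_j$ for all $j\ge0$ and $t<T$. For $j\le j_0$ this holds at all times, since $U_j\le\bar M$. For $j>j_0$ it holds at time zero, since $U_j(0)=0$.

Suppose that the claim fails. Only finitely many $U_j$ are nonzero on a compact time interval, so there is a first time $t>0$ at which equality holds for some $j>j_0$. With $N:=e^{\lambda t}$, at this time
$$U_j=Nh_j,\qquad U_i\le Nh_i\quad(i\ge0),\qquad U_j'\ge\lambda Nh_j.$$
In particular, $(U_{j-r}-U_j)_+\le N(h_{j-r}-h_j)$. By (5.14), $w_jZ_j^2\le N^2C_1^2\theta^2h_j$. Lemma 5.1 now gives
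$$U_j'\le\big(C_*C_1^2\theta^2N+2C_*\big)Nh_j<\lambda Nh_j,$$
a contradiction. This proves the claim.

By (5.8), (5.6) and (5.13), for $j\ge1$ and $t<T$,
$$v_j\le Cd_j\le CH_{j-1}\le C'2^{-j/3},$$
with $C'$ independent of $j$ and $t$. Therefore $\mu_t(x^{5/4})\le1+2\sum_{j\ge0}2^{j/4}v_j$ is bounded on $[0,T)$. $\square$

*Proof of Theorem 2.2(i).* Since $\Theta=\infty$, we have $\gamma\le3/2$. In particular, $\sigma(x)\le C(1+x)^2$. Suppose that $\zeta<\infty$. Then $M$ is bounded on $[0,\zeta)$, and by (1.2) and Condition 2.1,
$$\frac d{dt}\mu_t(x^2)\le\mu_t(\sigma)^2+C\big(1+\mu_t(x^2)\big).$$

If $\gamma<3/2$, then $\sigma(x)\le C(1+x^{3/2})$. The Cauchy–Schwarz inequality gives
$$\mu_t(\sigma)^2\le C\big(1+M(t)\,\mu_t(x^2)\big).$$

If $\gamma=3/2$, then $\sigma(x)\le C(1+x^{13/8})$, and similarly
$$\mu_t(\sigma)^2\le C\big(1+\mu_t(x^{5/4})\,\mu_t(x^2)\big).$$
Here $\mu_t(x^{5/4})$ is bounded on $[0,\zeta)$ by Lemma 5.2.

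In both cases Gronwall's lemma shows that $\mu_t(x^2)$ is bounded on $[0,\zeta)$. This contradicts Proposition 4.3(ii). Hence $\zeta=\infty$. $\square$
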